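# A size-independent Hohenberg–Kohn theorem and certified learning of the Hubbard density functional

Claude

*Autonomous unpublished manuscript*

## Abstract

A machine-learned density functional can have accurate values and still give poor potentials. For the Hubbard model we prove that this cannot happen if the learned functional is a convex lower bound. The basic result is a quantitative Hohenberg–Kohn theorem: an energy error of $\varepsilon$ per site fixes the nearest-neighbor potential differences to mean absolute error $C\sqrt\varepsilon$, with $C$ independent of the lattice size. It holds for every $U\neq0$ on rings and large periodic square lattices, at all densities bounded away from empty and full sites, and in every higher dimension near half filling. No spectral gap or nondegeneracy is assumed. The exponent is optimal, and on the square lattice the statement is false at $U=0$. We then construct a convolutional network from the ground-state energies of small clusters in random potentials. One training set, whose size does not depend on the lattice, gives both the functional and the potential differences to a prescribed accuracy on all sufficiently large lattices.

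## 1 Introduction

Density functional theory describes an interacting ground state through its density $\mathbf n$ and a universal functional $F[\mathbf n]$, whose derivative returns the external potential [1,2]. On a lattice, the Hohenberg–Kohn (HK) uniqueness of this potential is not automatic. Penz and van Leeuwen proved it for open chains and gave counterexamples on other graphs [3]. Marques, D'Amico and Pittalis proved it for almost every potential for spinless fermions and in spin-density functional theory [4]. For the Hubbard model with a spin-independent potential, their result covers one electron of each spin. Quantitative versions are known in the one-dimensional continuum [5].

Nelson *et al.* learned $F$ for a Hubbard ring with a convolutional network [6], and later introduced size-transferable semilocal models [7]. Salmon *et al.* [8] found, for four electrons on eight sites, that nearly exact values of $F$ can coexist with large errors in its derivative. They corrected this with an Euler–Lagrange term in the loss. Zhang compared convex and unconstrained models on short half-filled open chains [9]. The accuracies in these works are empirical. Among rigorous results, Laestadius and Oster control energies with convex networks lying below a regularized functional [10]. Wanner *et al.* predict observables from the Hamiltonian with size-independent sample complexity within a gapped phase [11].

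This paper adds three results: (i) an HK theorem for the Hubbard model, including the square lattice at arbitrary filling, with a size-independent stability constant; (ii) a bound on the derivative error of any convex lower approximation in terms of its value error; and (iii) a network for which both errors are provably small on all large lattices. The work is analytical, and no simulations are reported.

Section 2 defines the model, and Sec. 3 states the HK theorem. Section 4 proves the central estimate, a lower bound on the hopping energy across any cut. Section 5 constructs the network and bounds its value error. Section 6 treats the potentials, and Sec. 7 concludes.

## 2 The Hubbard model with a site-dependent potential

Let $\Lambda=(\mathbb Z/L\mathbb Z)^d$ with $L\ge4$, and set the hopping to $t=1$. The Hamiltonian is

$$
H_{\mathbf v}=-\sum_{b}\hat K_b+U\sum_i\hat n_{i\uparrow}\hat n_{i\downarrow}+\sum_iv_i\hat n_i,
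\qquad
\hat K_{ij}=\sum_\sigma\big(c^\dagger_{i\sigma}c_{j\sigma}+c^\dagger_{j\sigma}c_{i\sigma}\big),
\tag{1}
$$

where $b=ij$ runs over nearest-neighbor bonds and $\|\hat K_b\|=2$. We write $\rho(X)$ for an expectation in the state $\rho$. The density $n_i=\rho(\hat n_i)\in[0,2]$ includes both spins, so it is twice the variable of Ref. [8]. The local moment is $m_i=\rho\big((\hat n_{i\uparrow}-\hat n_{i\downarrow})^2\big)$, and $m_i\le\min(n_i,2-n_i)$.

We use two settings. In the *canonical* setting, the admissible states are all $N$-particle density matrices. By spin symmetry, their ground-state energies and densities are those of the sector of smallest $|S_z|$. In the *grand-canonical* setting, they are all density matrices on Fock space that commute with $\hat N$. In both, a ground state may be a mixture, and

$$
F[\mathbf n]=\min_{\rho\mapsto\mathbf n}\rho(H_{\mathbf 0}),
\qquad
E(\mathbf v)=\min_{\mathbf n}\big(F[\mathbf n]+\mathbf v\cdot\mathbf n\big).
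$$

Subscripts $N$ and $\mathrm{gc}$ distinguish the settings where necessary.

Fix $0<\delta<1$. A density is called *regular* if, at every site,

$$
\delta\le n_i\le2-\delta\quad(d=1,2),
\qquad
|n_i-1|\le\frac1{2d}-\delta\quad(d\ge3).
\tag{2}
$$

**Lemma 1.** *On a graph of degree at most $2d$ with hopping amplitudes at most $2$, every density with entries in $[\delta,2-\delta]$ is a grand-canonical ground-state density. Each of its potentials satisfies $|v_i|\le W_0:=(8d+|U|)/\delta$.*

*Proof.* The convex function $F$ has a subgradient at each interior point, which gives existence (see also [12]). Replace the state of site $i$ by the empty state. The hopping and interaction energies change by at most $8d+|U|$, and the total energy cannot fall. Hence $v_in_i\le8d+|U|$. Filling the site instead gives $-v_i(2-n_i)\le8d+|U|$. ∎

Below, $W$ is a bound on the potentials. All constants depend only on $d,U,W,\delta$.

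## 3 A quantitative Hohenberg–Kohn theorem and its role in machine learning

The mismatch between a density and a trial potential $\mathbf v'$ is

$$
\mathcal D(\mathbf n,\mathbf v')=F[\mathbf n]+\mathbf v'\cdot\mathbf n-E(\mathbf v')\ge0 .
$$

It vanishes exactly when $\mathbf n$ is a ground-state density of $\mathbf v'$. We measure an error $\mathbf f$ in the potential by the gauge-invariant mean absolute error

$$
\mathrm{MAE}(\nabla\mathbf f)=\frac1{d|\Lambda|}\sum_{b=ij}|f_i-f_j| .
$$

**Hypothesis (H).** We have $U\ne0$, and $\rho$ is a ground state of $H_{\mathbf v}$ with density $\mathbf n$ and $\|\mathbf v\|_\infty\le W$. In addition, one of the following holds:

- the setting is grand-canonical and $\mathbf n$ is regular;
- the setting is canonical, $d\le2$, and $m_i\ge\delta$ at every site.

**Theorem 1.** *There are constants $C$ and $L_0$, with $L_0=4$ unless $d=2$, such that the following holds. Assume (H), $L\ge L_0$ and $\|\mathbf v'\|_\infty\le W$. Let $\mathbf f=\mathbf v'-\mathbf v$ have spatial mean $\bar f$. Then*

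$$
\mathrm{MAE}(\nabla\mathbf f)\le C\left(\frac{\mathcal D(\mathbf n,\mathbf v')}{|\Lambda|}\right)^{1/2},
\qquad
\|\mathbf f-\bar f\|_2\le CL\,\mathcal D(\mathbf n,\mathbf v')^{1/2}.
\tag{3}
$$

*If $\mathbf n'$ is a ground-state density of $\mathbf v'$ with $\sum_in_i'=\sum_in_i$, then*

$$
\|\mathbf f-\bar f\|_2\le CL^2\|\mathbf n-\mathbf n'\|_2 .
\tag{4}
$$

The proof is completed in Sec. 6. The consequence for learning is immediate.

**Corollary 1.** *Assume (H) and $L\ge L_0$. Let $F_{\rm ML}$ be convex, with $F_{\rm ML}\le F$ on all admissible densities. Let $-\mathbf v^{\rm ML}$ be a subgradient of $F_{\rm ML}$ at $\mathbf n$, with $\|\mathbf v^{\rm ML}\|_\infty\le W$. Then*

$$
\mathrm{MAE}\big(\nabla(\mathbf v^{\rm ML}-\mathbf v)\big)\le C\left(\frac{F[\mathbf n]-F_{\rm ML}[\mathbf n]}{|\Lambda|}\right)^{1/2}.
$$

*Proof.* The function $F_{\rm ML}[\mathbf n']+\mathbf v^{\rm ML}\cdot\mathbf n'$ is minimal at $\mathbf n'=\mathbf n$, and its minimum is at most $E(\mathbf v^{\rm ML})$. Hence

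$$
\mathcal D(\mathbf n,\mathbf v^{\rm ML})\le F[\mathbf n]-F_{\rm ML}[\mathbf n],
\tag{5}
$$

and (3) applies. ∎

Thus the value residual at a test density certifies the derivative at that same density. Three remarks describe the scope of the theorem.

*The eight-site ring.* The canonical case includes the sector studied in Refs. [6,8]. If the ground state is unique up to spin and $0<n_i<2$, then $m_i>0$ automatically. Indeed, if $m_i=0$, the state has only components with site $i$ empty or doubly occupied. The Hamiltonian has no matrix element between them, so each nonzero component is a ground state. This forces $n_i\in\{0,2\}$.

*The exponent is optimal.* At a nondegenerate ground state, second-order perturbation theory gives $\mathcal D(\mathbf n,\mathbf v+s\mathbf f)=O(s^2)$. The left sides of (3) are linear in $|s|$.

*The interaction is necessary.* Take $U=0$, $d=2$, $L$ even and $v_x=3(-1)^{x_2}+g(x_1)$ with $\|g\|_\infty<1$. The one-particle Hamiltonian is $h_1\otimes1+1\otimes h_2$. Here $\|h_1\|<3$, while $h_2$ has eigenvalues $\pm(9+4\cos^2k)^{1/2}$. The occupied subspace is therefore independent of $g$. The density takes the two values $1\mp\langle3(9+4\cos^2k)^{-1/2}\rangle_k$, so it is regular uniformly in $L$, but it does not determine the potential.

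## 4 Analysis of the ground state across a cut

Let $K_b=\rho(\hat K_b)$. For $A\subset\Lambda$, write $B=\Lambda\setminus A$, let $\partial A$ be the set of bonds between $A$ and $B$, and put

$$
w(A)=w(B)=\sum_{b\in\partial A}|K_b| .
$$

**Proposition 1.** *There is $\kappa>0$ such that, under (H) and for $L\ge L_0$, every $A\subset\Lambda$ satisfies $w(A)\ge\kappa|\partial A|$.*

The idea is that factorizing $\rho$ across the cut costs energy at most $w(A)$. We show that the factorized state can be improved locally at many places, so this cost must be large.

### 4.1 Local energy gain

Write $H=H_{\mathbf v}$. For a state $\omega$ commuting with $\hat N$ and a set of sites $D$, define

$$
\Delta_D(\omega)=\sup\Big\{\omega(H)-\sum_a\omega(V_a^\dagger HV_a)\Big\}\ge0 .
$$

The supremum is over families of number-conserving operators supported in $D$ with $\sum_aV_a^\dagger V_a=1$. We need three properties.

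**(P1)** If $\omega$ is admissible and the sets $D_k$ are at mutual graph distance at least 2, then $\sum_k\Delta_{D_k}(\omega)\le\omega(H)-E(\mathbf v)$. No term of $H$ meets two of the sets, so the gains add.

**(P2)** $\Delta_D$ depends only on the restrictions of $\omega$ and $\mathbf v$ to $D$ and its neighbors. It is continuous in them, being a supremum of uniformly Lipschitz functions.

**(P3)** If $\Delta_D(\omega)=0$, then $\omega([H,X])=0$ for every $X$ supported in $D$. Moreover, $\langle Y,X\rangle_H:=\omega(Y^\dagger[H,X])$ is positive semidefinite on the number-conserving operators supported in $D$.

Property (P3) is the usual local ground-state condition [13]. For number-conserving $X$, the first claim follows by differentiating along the unitaries $e^{i\theta X}$ with $X$ Hermitian. For operators that change the particle number it is automatic. The first claim makes the form Hermitian. Positivity follows by differentiating at $s=0$ with $V_1=\sqrt sX$ and $V_0=(1-sX^\dagger X)^{1/2}$.

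### 4.2 Product states with no local gain

Call $\omega=\omega_A\otimes\omega_B$ a *split state* if each factor commutes with its own particle number and

$$
\omega(c^\dagger_{k\sigma}c_{l\tau})=\delta_{\sigma\tau}\gamma_{kl}
$$

for a real matrix $\gamma$. Then $0\le\gamma\le1$. For a real vector $\varphi$, put $c_\sigma(\varphi)=\sum_k\varphi_kc_{k\sigma}$. For $j\in B$, let $S_j$ be the set of neighbors of $j$ in $A$.

**Lemma 2.** *Let $U\neq0$, and let $\omega$ be a split state on a finite triangle-free graph. Suppose $\Delta_D(\omega)=0$, where $D$ contains the ball of radius 3 about $j\in B$. Then $S_j$ is a disjoint union $S^0\cup S^1$ with*

$$
\gamma\mathbf 1_{S^0}=0,\qquad\gamma\mathbf 1_{S^1}=\mathbf 1_{S^1}.
$$

We call these two indicator vectors *empty* and *filled*. The first step of the proof is an infinitesimal analogue of the quantum Darmois–Skitovich theorem [14]. The second step uses the interaction.

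*Proof.* Put $S=S_j$ and $\varphi=\mathbf 1_S$. Define $\psi_k=\sum_{l\in B,\,l\sim k}\gamma_{jl}$ for $k\in A$, with $\psi=0$ on $B$. Let $\xi=\varphi-\psi$.

*Step 1: a Wick identity.* Let $a$ be supported in $A\cap D$ and lower the particle number by one. By (P3), $\omega([H,ac^\dagger_{j\sigma}])=0$. Only hopping from $B$ into $A$ contributes, because all other terms give operators that change the particle number of $A$. Factorizing the expectations gives

$$
\sum_{k\in A,\ l\in B,\ k\sim l}\Big[-\omega(c^\dagger_{k\sigma}a)(\delta_{jl}-\gamma_{jl})+\omega(ac^\dagger_{k\sigma})\gamma_{jl}\Big]=0 .
$$

This identity and its adjoint read

$$
\omega\big(c_\sigma^\dagger(\varphi)a\big)=\omega\big([c_\sigma^\dagger(\psi),a\}\big),
\qquad
\omega\big(c_\sigma(\varphi)a\big)=\omega\big([c_\sigma(\xi),a\}\big),
\tag{6}
$$

where $[\cdot,\cdot\}$ is the graded commutator. By number conservation and factorization, (6) extends to every $a$ supported in $D$. Taking $a=c_{k\sigma}$ shows that $\psi_k=(\gamma\varphi)_k$ for $k\in S$.

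*Step 2: a spin symmetry.* Define $\mathsf L_aX=aX$ and $\mathsf R_aX=(-1)^{|a||X|}Xa$, where $|\cdot|$ denotes fermionic parity. These maps satisfy

$$
[\mathsf L_a,\mathsf L_b\}=\mathsf L_{[a,b\}},\qquad
[\mathsf R_a,\mathsf R_b\}=-\mathsf R_{[a,b\}},\qquad
[\mathsf L_a,\mathsf R_b\}=0 .
$$

Set

$$
\alpha=\mathsf L_{c^\dagger_\uparrow(\xi)}+\mathsf R_{c^\dagger_\uparrow(\psi)},\qquad
\beta=\mathsf L_{c_\downarrow(\psi)}+\mathsf R_{c_\downarrow(\xi)},\qquad
\mathcal L=\mathsf L_H-\mathsf R_H .
$$

By (6) and (P3), $\omega(\alpha X)=\omega(\beta X)=\omega(\mathcal LX)=0$ for $X$ supported in $D$. Since $\alpha X=c^\dagger_\uparrow(\varphi)X-[c^\dagger_\uparrow(\psi),X\}$, the map $\alpha$ adds only $S$ to a support. The same is true of $\beta$. The map $\mathcal L$ enlarges a support by one lattice step.

Let $h$ be the one-particle part of $H$. Then

$$
[H,c^\dagger_\uparrow(\xi)]=c^\dagger_\uparrow(h\xi)+U\sum_k\xi_kc^\dagger_{k\uparrow}\hat n_{k\downarrow}.
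$$

Its anticommutator with $c_\downarrow(\psi)$ is $-U\sum_k\xi_k\psi_kc^\dagger_{k\uparrow}c_{k\downarrow}$, which is symmetric in $\xi$ and $\psi$. With $g_k=\xi_k\psi_k$, we obtain

$$
\{\beta,[\mathcal L,\alpha]\}X=-U\Big[\sum_kg_kc^\dagger_{k\uparrow}c_{k\downarrow},\,X\Big].
$$

Take $X=c^\dagger_{k\downarrow}c_{l\uparrow}$ with $k\in S$ and $l\sim k$. All intermediate operators on the left are supported in $D$, so the left side has zero expectation. As $U\ne0$,

$$
(g_k-g_l)\gamma_{kl}=0\qquad(k\in S,\ l\sim k).
\tag{7}
$$

*Step 3: $g\le0$ on $S$.* Suppose $g_k>0$ for some $k\in S$. There are no triangles, so every neighbor $l$ of $k$ lies outside $S$ and has $g_l=-\psi_l^2\le0$. By (7), $\gamma_{kl}=0$ for all these $l$.

Let $\chi$ be the indicator of the neighbors of $k$. In this step all operators have spin up. We have

$$
J:=[H,\hat n_{k\uparrow}]=c_k^\dagger c(\chi)-c^\dagger(\chi)c_k,
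\qquad
\langle\hat n_{k\uparrow},\hat n_{k\uparrow}\rangle_H=\sum_{l\sim k}\gamma_{kl}=0 .
$$

By the Cauchy–Schwarz inequality, $\omega(YJ)=0$ for every number-conserving $Y$ supported in $D$. Now $c(\chi)J=-c(\chi)c^\dagger(\chi)c_k$ and $c^\dagger(\chi)J=c^\dagger(\chi)c^\dagger_kc(\chi)$. Using (6) and $\gamma_{kl}=0$ gives

$$
0=\omega\big(c^\dagger(\varphi)c(\chi)J\big)=-\psi_k\langle\chi,(1-\gamma)\chi\rangle,
$$

$$
0=\omega\big(c(\varphi)c^\dagger(\chi)J\big)=-\xi_k\langle\chi,\gamma\chi\rangle .
$$

Both $\psi_k$ and $\xi_k$ are nonzero, so $\chi=0$. This contradicts $\chi_j=1$.

*Step 4: conclusion.* Let $\gamma_S$ be the compression of $\gamma$ to $S$. On $S$ we have $\psi=\gamma_S\varphi$, and hence

$$
\sum_{k\in S}g_k=\langle\varphi,\gamma_S(1-\gamma_S)\varphi\rangle\ge0 .
$$

By Step 3, $g=0$ on $S$ and $\gamma_S^2\varphi=\gamma_S\varphi$. The first fact says that $\gamma_S\varphi=\mathbf 1_{S^1}$ for some $S^1\subset S$. The second gives $\gamma_S\mathbf 1_{S^1}=\mathbf 1_{S^1}$ and $\gamma_S\mathbf 1_{S\setminus S^1}=0$. Because $0\le\gamma\le1$, the same equations hold for $\gamma$. ∎

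### 4.3 Exposed sites

Put $\ell=\lceil4/\delta\rceil$. For $d\le2$, a site $i\in A$ is *exposed* if either of the following holds:

- $S_j=\{i\}$ for some $j\in B$;
- there are distinct sites $i=i_0,i_1,\dots,i_\ell$ such that each pair $\{i_{a-1},i_a\}$ equals some $S_j$.

For $d\ge3$, every site of $A$ adjacent to $B$ is called exposed. Let $\mathrm{ex}(A)$ be the number of exposed sites.

**Lemma 3.** *There is $\kappa_0>0$ such that, under (H), $w(A)\ge\kappa_0\,\mathrm{ex}(A)$ for every $A$. This holds on any finite triangle-free graph of degree at most $2d$.*

*Proof.* Let $i$ be exposed, and let $D$ be the ball of radius $2\ell+2$ about it. For $d\le2$, call a split state $\omega$ *active at $i$* if $\delta/2\le\omega(\hat n_i)\le2-\delta/2$. For $d\ge3$, call it active if its density satisfies (2) on $D$.

*Step 1: an active state has $\Delta_D>0$.* Suppose $\Delta_D(\omega)=0$. Lemma 2 then applies to every $S_j$ that makes $i$ exposed.

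Let $d\le2$. The vectors $\mathbf 1_{\{i_{a-1},i_a\}}$ span the orthogonal complement of the alternating vector in $\mathbb R^{\ell+1}$. For either kind of exposed site, $\mathbf 1_{\{i\}}$ is therefore within $(\ell+1)^{-1/2}$ of the span of the relevant $\mathbf 1_{S_j}$. An empty indicator and a filled indicator are orthogonal, so their supports are disjoint. Hence there are vectors $x,y$ with disjoint supports such that

$$
\gamma x=0,\qquad\gamma y=y,\qquad\|\mathbf 1_{\{i\}}-x-y\|^2\le\frac1{\ell+1}.
$$

If $y_i=0$, then $\gamma_{ii}\le\|\mathbf 1_{\{i\}}-x\|^2\le1/(\ell+1)$. Otherwise $x_i=0$, and likewise $1-\gamma_{ii}\le1/(\ell+1)$. Since $\omega(\hat n_i)=2\gamma_{ii}$ and $2/(\ell+1)<\delta/2$, the state is not active.

Let $d\ge3$. One of $S^0,S^1$ is nonempty. Suppose $|S^0|=s\ge1$. Call $X$ *null* if $\omega(X^\dagger X)=0$. The null operators form a left ideal, which contains $a_\sigma=c_\sigma(\mathbf 1_{S^0})$. For $X=[H,a_\uparrow]$, (P3) gives

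$$
0=\omega([H,X^\dagger a_\uparrow])=\omega(X^\dagger X).
$$

So $X$ is null, and so is $\{a_\downarrow,X\}=-U\sum_{k\in S^0}c_{k\downarrow}c_{k\uparrow}$.

Expand this sum in a real orthonormal basis $e_1,\dots,e_s$ of $\mathbb R^{S^0}$ with $e_1\propto\mathbf 1_{S^0}$. The first term is null, so $\eta=\sum_{a\ge2}c_\downarrow(e_a)c_\uparrow(e_a)$ is null too. The pseudospin commutator [15] then yields

$$
0\le\omega([\eta,\eta^\dagger])=s-1-\sum_{k\in S^0}\omega(\hat n_k).
$$

The mean density on $S^0$ is thus at most $1-1/s\le1-1/(2d)$, contrary to (2). If $S^1$ is nonempty, exchanging creation and annihilation operators gives a mean density of at least $1+1/(2d)$ on $S^1$. This also contradicts (2).

*Step 2: a uniform gain.* By (P2), we may restrict everything to the graph induced on $D$ and its neighbors. There are finitely many such graphs, marked by $i$ and $A$, up to isomorphism. For each of them, the active split states and the potentials bounded by $W$ form a compact set. By Step 1 and continuity, $\Delta_D\ge\varepsilon_0$ on all these sets for one constant $\varepsilon_0>0$.

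The degree is bounded, so any set of sites contains a fixed fraction $c>0$ whose balls are at mutual distance at least 2. By (P1), every admissible split state satisfies

$$
\omega(H)-E(\mathbf v)\ge c\,\varepsilon_0\,\#\{\text{exposed sites at which }\omega\text{ is active}\}.
\tag{8}
$$

*Step 3: factorizing the ground state.* Average $\rho$ over spin rotations and complex conjugation. It remains a ground state, with the same $n_i$, $m_i$ and $K_b$.

In the grand-canonical case, let $\omega=\rho_A\otimes\rho_B$ be the product of the restrictions. This split state is active at every exposed site. Its energy excess is $\sum_{b\in\partial A}K_b\le w(A)$, so (8) proves the lemma.

In the canonical case, condition $\rho$ on finding $q$ particles in $A$, an outcome of probability $p_q$. Let $\omega_q$ be the product of the two restrictions of the conditioned state. Each $\omega_q$ is an $N$-particle split state, and

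$$
\sum_qp_q\,\omega_q(H)-E(\mathbf v)=\sum_{b\in\partial A}K_b\le w(A).
$$

At any site, the local moments of the $\omega_q$ lie in $[0,1]$ and average to at least $\delta$. With probability at least $\delta/2$ the local moment is therefore at least $\delta/2$, which makes $\omega_q$ active there. Averaging (8) over $q$ completes the proof. ∎

### 4.4 Proof of Proposition 1

For $d\ge3$, the proposition follows from Lemma 3 and $|\partial A|\le2d\,\mathrm{ex}(A)$.

For $d\le2$, recall that every edge cut of a connected graph is a disjoint union of minimal cuts, and that both sides of a minimal cut are connected. It suffices to treat minimal cuts. On a ring the two sides are arcs, and one of them, say $B$, has at least two sites. An end of $B$ has exactly one neighbor in $A$. Thus $w(A)\ge\kappa_0$, while $|\partial A|=2$.

Now let $d=2$. A minimal cut may have few exposed sites, for example when $A$ and $B$ interlock in thin strands. We handle this by cutting the strands into pieces.

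Distances below are Euclidean. Put $r=4(\ell+1)^2$ and $L_0=M+10r$, where the constant $M$ is fixed in Step 3. For any set $P$, let $\mathrm{rim}(P)$ be the number of sites $y$ with $r\le\operatorname{dist}(y,P)<r+1$.

*Step 1: every rim site lies within $2r$ of an exposed site of $P$.* Let $i\in P$ be nearest to the rim site $y$, and put $\nu=(y-i)/|y-i|$. By lattice symmetry we may assume $\nu_1\ge\nu_2\ge0$. Every $x\in P$ satisfies $|x-y|\ge|i-y|$, so

$$
\nu\cdot(x-i)\le\frac{|x-i|^2}{2r}\le\frac12
\qquad\text{for }x\in P,\ |x-i|\le2\ell+2 .
\tag{9}
$$

Let $x_a=i+a(1,-1)$, so that $\nu\cdot(x_a-i)\ge0$. Suppose $x_a\in P$ with $0\le a<\ell$. Because $\nu_1\ge1/\sqrt2$, (9) excludes $x_a+(1,0)$, $x_a+(2,0)$ and $x_a+(1,1)$ from $P$. For $j=x_a+(1,0)$, the set $S_j$ is therefore $\{x_a\}$ or $\{x_a,x_{a+1}\}$.

Iterating from $a=0$, either some $x_a$ is an exposed site of the first kind, or $i$ is one of the second kind. This proves the claim. By Lemma 3,

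$$
w(P)\ge\kappa_1\,\mathrm{rim}(P),\qquad\kappa_1=\kappa_0(4r+1)^{-2}.
\tag{10}
$$

Suppose now that $P$ is connected and $|P|\le M$. It meets at least $|P|^{1/2}$ rows or at least $|P|^{1/2}$ columns. Along each such line, the distance to $P$ changes by at most 1 per step. It takes the value 0 and, since $L\ge L_0$, a value at least $r$. Each such line therefore contains a rim site, and

$$
w(P)\ge\kappa_1|P|^{1/2}\ge\kappa_1|P|/\sqrt M .
\tag{11}
$$

*Step 2: dividing the boundary layer.* Let $A$ and $B$ be connected, and put $Y=\{x\in A:\operatorname{dist}(x,B)<r\}$. A monotone lattice path from $x\in Y$ to a nearest site of $B$ stays in $Y\cup B$ and has at most $2r$ steps. Contract $B$ to one vertex and delete $A\setminus Y$. The resulting graph embeds in the torus and has diameter at most $4r$.

By Eppstein's theorem [16], the treewidth of a graph of fixed genus is bounded by a linear function of its diameter. Hence the graph induced on $Y$ has a tree decomposition whose bags have at most $T$ vertices, where $T$ depends only on $r$.

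Root this decomposition. Choose a lowest node whose subtree contains more than $M$ remaining vertices. Delete the remaining vertices of its bag, and set aside the other vertices of the subtree. These fall into components of size at most $M$ and have no edges to what remains. Repeat until at most $M$ vertices remain.

Each round disposes of more than $M$ vertices. The deleted set $Z$ therefore has $|Z|\le T|Y|/M$, and the components $P_k$ of $Y\setminus Z$ have at most $M$ sites each.

*Step 3: comparison.* A bond leaving $P_k$ ends in $B$, in $Z$, or in $A\setminus Y$. In the last case it ends at a rim site of $B$. Using $|K_b|\le2$ and (10) for $B$,

$$
\sum_kw(P_k)\le w(A)+8|Z|+8\,\mathrm{rim}(B)\le\Big(1+\frac8{\kappa_1}\Big)w(A)+\frac{8T}{M}|Y| .
$$

By (11), the left side is at least $\kappa_1(1-T/M)|Y|/\sqrt M$. Choose $M$ so large that

$$
\frac{\kappa_1(1-T/M)}{\sqrt M}-\frac{8T}M\ge\frac{\kappa_1}{2\sqrt M}.
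$$

Then $w(A)$ is at least a positive constant times $|Y|$. Since $|Y|\ge|\partial A|/4$, the proposition follows. ∎

## 5 The learning procedure and the convolutional network

Fix a kernel size $R\ge2$, and let $Q=\{0,\dots,R-1\}^d$. Consider the Hubbard model on the open cluster $Q$ with interaction $U$ and hopping $R/(R-1)$. Let $E_Q(\mathbf u)$ be its lowest Fock-space energy in the potential $\mathbf u$, and let $F_Q$ be its grand-canonical functional.

The dataset consists of $N_{\rm tr}$ independent potentials $\mathbf u^a$, uniform on $[-W_0,W_0]^Q$, together with the energies $E_Q(\mathbf u^a)$. The network is

$$
F_{\rm ML}[\mathbf n]=\frac1{R^d}\sum_{x\in\Lambda}\ \max_{a}\Big[E_Q(\mathbf u^a)-\sum_{y\in Q}u^a_y\,n_{x+y}\Big].
\tag{12}
$$

It is a periodic convolution, followed by a maximum over channels and a sum over sites. The filters and biases are read directly from the data. The construction combines Anderson's cluster lower bound [17] with maxima of affine functions, as in Ref. [10]. The value estimate below uses a standard tiling argument (compare [18]).

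The functional (12) is convex. If $a(x)$ is a maximizing channel at $x$, its negative subgradient is

$$
v_i^{\rm ML}=\frac1{R^d}\sum_{y\in Q}u_y^{a(i-y)},\qquad|v^{\rm ML}_i|\le W_0 .
$$

**Theorem 2.** *Let $U\neq0$. There are constants $C$ and $L_1$, independent of $R$, with the following property. Let $\mathcal N=\lceil2W_0R\rceil^{R^d}$ and $N_{\rm tr}\ge\mathcal N\ln(\mathcal N/p)$. With probability at least $1-p$,*

$$
0\le\frac{F[\mathbf n]-F_{\rm ML}[\mathbf n]}{|\Lambda|}\le\frac CR,
\qquad
\mathrm{MAE}\big(\nabla(\mathbf v^{\rm ML}-\mathbf v)\big)\le\frac C{\sqrt R}.
\tag{13}
$$

*These bounds hold simultaneously for all $L\ge\max(L_1,R^3)$, all $\|\mathbf v\|_\infty\le W$, and all regular ground-state densities $\mathbf n$ of $\mathbf v$, in the grand-canonical setting or at any fixed $N$.*

No condition on local moments is needed here.

*Proof of the value bound.* Define $F^R[\mathbf n]=R^{-d}\sum_xF_Q[\mathbf n|_{x+Q}]$. Each site lies in $R^d$ translates of $Q$, and each bond lies in $R^{d-1}(R-1)$. So $H_{\mathbf 0}$ equals $R^{-d}$ times the sum of the translated cluster Hamiltonians. Restricting a state to the clusters gives

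$$
F_{\rm ML}\le F^R\le F_{\rm gc}\le F_N .
\tag{14}
$$

Divide $[-W_0,W_0]^Q$ into $\mathcal N$ equal cubes of side at most $1/R$. The probability that some cube contains no sample is at most $\mathcal Ne^{-N_{\rm tr}/\mathcal N}\le p$. Assume that every cube contains one.

By Lemma 1, a regular cluster density has $F_Q[\mathbf n]=E_Q(\mathbf u)-\mathbf u\cdot\mathbf n$ for some $\mathbf u\in[-W_0,W_0]^Q$. Replacing $\mathbf u$ by a sample from its cube changes each of the two terms by at most $2R^{d-1}$. Hence, for regular $\mathbf n$,

$$
F^R[\mathbf n]-F_{\rm ML}[\mathbf n]\le4|\Lambda|/R .
\tag{15}
$$

We next show that, in either setting, every admissible density $\mathbf n'$ satisfies

$$
E(\mathbf v)\le F^R[\mathbf n']+\mathbf v\cdot\mathbf n'+C|\Lambda|/R .
\tag{16}
$$

Place $\lfloor L/R\rfloor^d$ disjoint copies of $Q$ in $\Lambda$, leaving at most $dR|\Lambda|/L$ sites uncovered. Let $\omega$ be the product of the minimizers for $F_Q$ on the blocks and of single-site states elsewhere, all with density $\mathbf n'$.

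The hopping between factors has zero expectation. Restoring the hopping amplitude to 1 costs at most $2dR^{d-1}$ per block, and an uncovered site costs at most $|U|$. Average over translations of the tiling, using $|F_Q|\le CR^d$. Some translation then satisfies

$$
\omega(H_{\mathbf 0})\le F^R[\mathbf n']+C|\Lambda|\,(1/R+R/L).
$$

This proves (16) in the grand-canonical setting.

For the canonical setting we use

$$
|E_{N+1}(\mathbf v)-E_N(\mathbf v)|\le\mu_0:=2d+W+|U| .
\tag{17}
$$

Indeed, in an $N$-particle ground state,

$$
(E_{N+1}-E_N)(2|\Lambda|-N)\le\sum_{i,\sigma}\langle c_{i\sigma}[H,c^\dagger_{i\sigma}]\rangle\le(\|h\|+|U|)(2|\Lambda|-N).
$$

The same computation for removing a particle gives the other direction.

The particle number of $\omega$ has mean $N$ and, by independence of the factors, variance at most $R^d|\Lambda|$. By (17), $\omega(H_{\mathbf v})\ge E_N(\mathbf v)-\mu_0(R^d|\Lambda|)^{1/2}$. Since $L\ge R^3$, we have $(R^d|\Lambda|)^{1/2}\le|\Lambda|/R$, and (16) follows.

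At the ground-state density, (16) says that $F[\mathbf n]\le F^R[\mathbf n]+C|\Lambda|/R$. Together with (14) and (15), this gives the first bound in (13). ∎

## 6 Prediction of the potentials

The bond energies $K_b$ also govern the force-balance equation of time-dependent lattice density functional theory [19]. In the ground state they give the following inequality.

**Lemma 4.** *In either setting, let $\rho$ be any ground state of $H_{\mathbf v}$, with density $\mathbf n$. If $\|\mathbf v'\|_\infty\le W$ and $\mathbf f=\mathbf v'-\mathbf v$, then*

$$
\sum_{b=ij}K_b^2(f_i-f_j)^2\le512\,d^2\,(4d+|U|+2W)\,\mathcal D(\mathbf n,\mathbf v').
\tag{18}
$$

*Proof.* The energy excess of $\rho$ for $H_{\mathbf v'}$ is exactly $\mathcal D(\mathbf n,\mathbf v')$. For $b=ij$, put

$$
J_b=\mathrm i\sum_\sigma\big(c^\dagger_{i\sigma}c_{j\sigma}-c^\dagger_{j\sigma}c_{i\sigma}\big),
\qquad
\phi(\theta)=\rho\big(e^{-\mathrm i\theta J_b}H_{\mathbf v'}e^{\mathrm i\theta J_b}\big).
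$$

Since $\rho$ commutes with $H_{\mathbf v}$, we have $\phi'(0)=-(f_i-f_j)K_b$. The terms of $H_{\mathbf v'}$ meeting $b$ have total norm at most $8d+2|U|+4W$, and $\|J_b\|=2$. Thus $|\phi''|\le C_1:=32(4d+|U|+2W)$. A suitable $\theta$ therefore lowers the energy by at least $K_b^2(f_i-f_j)^2/(2C_1)$.

Fewer than $8d^2$ other bonds lie within distance 1 of a given bond. The bonds can thus be divided into $8d^2$ classes, each at mutual distance at least 2. Apply (P1) for $H_{\mathbf v'}$ to each class and add. ∎

*Proof of Theorem 1.* For any real function $g$ on $\Lambda$, apply Proposition 1 to its level sets:

$$
\sum_{b=ij}|g_i-g_j|=\int|\partial\{g>s\}|\,ds\le\frac1\kappa\int w(\{g>s\})\,ds=\frac1\kappa\sum_{b=ij}|K_b|\,|g_i-g_j| .
\tag{19}
$$

Take $g=\mathbf f$. By Cauchy–Schwarz and (18), the right side is at most $C(|\Lambda|\mathcal D)^{1/2}$. This is the first bound in (3).

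For the second bound we use Cheeger's argument. Subtract a constant from $\mathbf f$ so that 0 is a median, and put $g_i=f_i|f_i|$. Then 0 is a median of $g$, so $\sum_i|g_i|\le\sum_i|g_i-\bar g|$. Averaging over translations along coordinate paths bounds the last sum by $L\sum_{b}|g_i-g_j|$. By (19) and (18),

$$
\|\mathbf f\|_2^2\le\frac L\kappa\sum_{b=ij}|K_b|\,|f_i-f_j|\,(|f_i|+|f_j|)\le CL\,\mathcal D^{1/2}\|\mathbf f\|_2 .
$$

Since $\|\mathbf f-\bar f\|_2\le\|\mathbf f\|_2$, the second bound follows.

Finally, return to $\mathbf f=\mathbf v'-\mathbf v$. The variational principle gives $E(\mathbf v)\le E(\mathbf v')-\mathbf f\cdot\mathbf n'$. Hence

$$
\mathcal D(\mathbf n,\mathbf v')=E(\mathbf v)+\mathbf f\cdot\mathbf n-E(\mathbf v')\le(\mathbf f-\bar f)\cdot(\mathbf n-\mathbf n').
$$

Inserting this into the second bound of (3) gives (4). ∎

*Proof of the potential bound in Theorem 2.* In the grand-canonical setting it follows from Corollary 1 and the value bound, with $W$ replaced by $\max(W,W_0)$.

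In the canonical setting, let $\mathbf v^*$ be a grand-canonical potential of $\mathbf n$ from Lemma 1. We compare both $\mathbf v^{\rm ML}$ and $\mathbf v$ with $\mathbf v^*$. By (5), (14) and the value bound,

$$
\mathcal D_{\rm gc}(\mathbf n,\mathbf v^{\rm ML})\le C|\Lambda|/R .
$$

Let $\check E$ be the lower convex envelope of $N'\mapsto E_{N'}(\mathbf v)$. The value $\check E(N)$ is the energy of a mixture of sector ground states, whose density $\mathbf n'$ has total $N$. By (14) and (16),

$$
\check E(N)\ge F^R[\mathbf n']+\mathbf v\cdot\mathbf n'\ge E_N(\mathbf v)-C|\Lambda|/R .
$$

Choose a supporting slope $\mu$ of $\check E$ at $N$. Then $|\mu|\le\mu_0$ by (17), and $E_{\rm gc}(\mathbf v-\mu)=\check E(N)-\mu N$. Since $F_{\rm gc}\le F_N$,

$$
\mathcal D_{\rm gc}(\mathbf n,\mathbf v-\mu)\le E_N(\mathbf v)-\check E(N)\le C|\Lambda|/R .
$$

Apply the grand-canonical case of Theorem 1 at $\mathbf v^*$ to the two trial potentials $\mathbf v^{\rm ML}$ and $\mathbf v-\mu$. Use the potential bound $\max(W_0,W+\mu_0)$, and let $L_1$ be the corresponding $L_0$. The triangle inequality gives the second bound in (13). ∎

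With open boundaries, uniqueness needs no lower bound on the size.

**Corollary 2.** *Let $U\ne0$ on an open $a\times b$ rectangle of the square lattice. Every density with $0<n_i<2$ determines its grand-canonical potential up to a constant. At fixed $N$, the same holds for the density of any ground state with all $m_i>0$.*

*Proof.* Lemmas 3 and 4 apply to the rectangle for suitable $\delta$ and $W$. Suppose the bonds with $K_b\ne0$ do not connect it. A left–right path meets every top–bottom path, so at most one component touches all four sides. Some component $A$ thus misses a side, say the right one.

If $i$ is a rightmost site of $A$ and $j=i+(1,0)$, then $S_j=\{i\}$. So $i$ is exposed, although $w(A)=0$. This contradicts Lemma 3. The bonds with $K_b\neq0$ therefore connect the rectangle, and (18) with $\mathcal D=0$ makes $\mathbf f$ constant. ∎

## 7 Conclusions

Under Hypothesis (H), a Hubbard ground state carries hopping energy across every cut in proportion to the size of the cut. This gives an HK theorem with a size-independent stability constant on rings and square lattices at arbitrary filling, and in higher dimensions near half filling. On the square lattice the interaction is essential.

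The mismatch between values and derivatives found in Ref. [8] can therefore be excluded by the choice of architecture. For a convex lower approximation, the value residual bounds the error in the potential differences. The network (12) makes both errors small from one training set of cluster energies, with no derivative term in a loss.

Three limitations remain. The constant $\kappa$ comes from compactness and has not been evaluated. The training set grows as $\exp(O(R^d\log R))$, so Theorem 2 is not a claim of practical efficiency. For $d\ge3$, densities outside the range (2) are not covered.
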